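\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amsmath}

\title{A short proof of the stability of the Orlicz-Petty projection inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\theend}{\mbox{}\hfill Q.E.D.\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of B\"or\"oczky's theorems on equality and stability in the Orlicz-Petty projection inequality. It also improves the error term, whose order no longer depends on the Orlicz function.
\end{abstract}

Among convex bodies of given volume, ellipsoids have the largest polar projection body. This theorem of C.M. Petty \cite{Pet71} was carried over to the $L_p$ and to the Orlicz setting by E. Lutwak, D. Yang, G. Zhang \cite{LYZ00,LYZ10}. They conjectured that all extremal bodies of the Orlicz inequality are ellipsoids. K.J. B\"or\"oczky \cite{Bor13} proved the conjecture, together with a stability version. The purpose of this note is to obtain his results by a simpler argument.

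We work in $\R^n$, $n\geq 2$, with origin $o$, Euclidean norm $\|\cdot\|$, and unit ball $B^n$ of volume $\kappa_n$. Volume is denoted by $V$, the $(n-1)$-dimensional Hausdorff measure by $\mathcal{H}$, the uniform probability measure on $S^{n-1}$ by $\sigma$, and the orthogonal projection onto $v^\bot$ by $\pi_v$. Let $\mathcal{K}_o^n$ be the family of convex bodies having $o$ as an interior point. For $K\in\mathcal{K}_o^n$, the symbols $h_K$, $\varrho_K$, $\|\cdot\|_K$, $S_K$ and $S(K)$ stand for the support function, radial function, gauge, surface area measure and surface area. The normalized cone volume measure $dV_K=h_K\,dS_K/(nV(K))$ has total mass one. For a convex function $\chi:\R\to\R$, we put
$$
\chi_K(x)=\int_{S^{n-1}}\chi\left(\frac{x\cdot w}{h_K(w)}\right)dV_K(w),\qquad x\in\R^n.
$$

Let $\mathcal{C}$ consist of the convex functions $\varphi:\R\to[0,\infty)$ with $\varphi(0)=0$ for which $\tilde\varphi(t)=\varphi(t)+\varphi(-t)$ is positive whenever $t\neq0$. For $\varphi\in\mathcal{C}$, the polar Orlicz projection body of $K$ is
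$$
\Pi_\varphi^*K=\{x\in\R^n:\,\varphi_K(x)\leq 1\}
$$
(see Lemma~2.1 in \cite{LYZ10}).

\begin{theo}[Lutwak, Yang, Zhang]
\label{LYZ}
If $\varphi\in\mathcal{C}$ and $K\in\mathcal{K}_o^n$, then
$$
\frac{V(\Pi_\varphi^*K)}{V(K)}\leq\frac{V(\Pi_\varphi^*B^n)}{V(B^n)}.
$$
\end{theo}

The Banach-Mazur distance $\delta_{\rm BM}(K,B^n)$ is the least $\lambda\geq0$ such that $E\subset K-x\subset e^\lambda E$ for some $x\in\R^n$ and some $o$-symmetric ellipsoid $E$. It is at most $\ln n$ by John's theorem. We prove the following.

\begin{theo}
\label{stab}
If $\varphi\in\mathcal{C}$, $K\in\mathcal{K}_o^n$ and $\delta=\delta_{\rm BM}(K,B^n)$, then
$$
\frac{V(\Pi_\varphi^*K)}{V(K)}\leq\left(1-\gamma\cdot\delta^{7(n+1)}\right)\frac{V(\Pi_\varphi^*B^n)}{V(B^n)},
$$
where $\gamma>0$ depends only on $n$ and $\varphi$. In particular, equality in Theorem~\ref{LYZ} forces $K$ to be an ellipsoid.
\end{theo}

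The main theorem of \cite{Bor13} is this estimate with $\delta^{840n}\tilde\varphi(\delta^{840})$ in place of $\delta^{7(n+1)}$. As $\delta\leq\ln n$, it follows from Theorem~\ref{stab}. For $\varphi(t)=|t|^p$, the exponent $840(n+p)$, which enters the recent stability results of F. Mar\'{\i}n Sola \cite{Mar26}, is replaced by one that does not involve $p$. For $\varphi(t)=|t|$, the body $\Pi_\varphi^*K$ is $\frac n2V(K)$ times the classical polar projection body $\Pi^*K$, so we obtain a stable form of Petty's inequality.

\begin{coro}
\label{Petty}
There is a $\gamma>0$ depending only on $n$ such that every convex body $K$ in $\R^n$ satisfies
$$
V(\Pi^*K)V(K)^{n-1}\leq\left(1-\gamma\cdot\delta_{\rm BM}(K,B^n)^{7(n+1)}\right)(\kappa_n/\kappa_{n-1})^n.
$$
\end{coro}

Here the exponent was of order $n^3$ in G. Ambrus, K.J. B\"or\"oczky \cite{AmB14}, and $1680n$ in \cite{Bor13}. An example in \cite{Bor13} shows that it cannot be smaller than $(n+1)/2$.

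If $\varphi$ is curved, then the same argument locates the origin. Let $\delta_{\rm EL}(K)$ be the minimum of $1$ and the least $\lambda\geq 0$ such that $E\subset K\subset e^\lambda E$ for an $o$-symmetric ellipsoid $E$.

\begin{theo}
\label{center}
If $\varphi\in\mathcal{C}$ has a continuous positive second derivative on $(0,\infty)$, then the inequality of Theorem~\ref{stab} also holds with $\delta=\delta_{\rm EL}(K)$.
\end{theo}

In \cite{Bor13}, this is proved for even $\varphi$, with $\delta^{2520n}\varphi(\delta^{2520})$ in place of $\delta^{7(n+1)}$.

The proof in \cite{Bor13}, the only earlier one known to us, compares shadow boundaries of $K$. It depends on a long reduction to bodies of revolution that bend enough near the poles and the equator, which in turn uses a reduction theorem from \cite{Bor10}. We need none of these steps, because we study $L=\Pi_\varphi^*K$ instead of $K$. Here is the idea, for an extremal $K$ with smooth $\varphi_K$. The Steiner symmetrization inequality of \cite{LYZ10} implies that sliding a chord $[a,b]$ of $L$ along its own line cannot decrease $\varphi_K(a)+\varphi_K(b)$. Hence $N=\nabla\varphi_K$ satisfies
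\begin{equation}
\label{idea}
(N(a)+N(b))\cdot(a-b)=0\qquad\mbox{for all $a,b\in\partial L$.}
\end{equation}
A single integration in $b$ turns (\ref{idea}) into a quadratic equation for $\partial L$. Once $L$ is an ellipsoid, we may take it to be a ball, and then $K$ is extremal in the classical isoperimetric inequality. Each step tolerates an error that is small on average.

Relation (\ref{idea}) is known from billiards, where it expresses the Joachimsthal integral. M. Arnold, S. Tabachnikov \cite{ArT20} showed, by a different method, that a smooth closed strictly convex hypersurface with a non-vanishing normal field satisfying (\ref{idea}) is an ellipsoid. Our elimination of $N$ was suggested by the link between quadrics and flexible bipartite frameworks found by E.D. Bolker, B. Roth \cite{BoR80}. Apart from Theorem~\ref{LYZ}, we quote only textbook facts.

\section{Some facts about convex bodies}

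General references are R. Schneider \cite{Sch14} and, for spherical harmonics, H. Groemer \cite{Gro96}. The two lemmas of this section are known, and we include their short proofs.

On the ray through a smooth boundary point of $K$ with exterior normal $w$, the gradient of $\|\cdot\|_K$ equals $w/h_K(w)$. Hence $\chi_K(x)$ is the mean value of $\chi(x\cdot\nabla\|z\|_K)$ over $z\in K$, and so
\begin{equation}
\label{linear}
\chi_{TK}(Tx)=\chi_K(x)\qquad\mbox{for $T\in{\rm GL}(n)$.}
\end{equation}

Let $S_vK$ be the Steiner symmetral of $K$ in the direction $v\in S^{n-1}$. The next inequality is the heart of \cite{LYZ10}. It matters to us that $t$ and $s$ are arbitrary.

\begin{lemma}[Lutwak, Yang, Zhang]
\label{Steiner}
If $\chi:\R\to\R$ is convex, $K\in\mathcal{K}_o^n$, $v\in S^{n-1}$, $y\in v^\bot$ and $t,s\in\R$, then
$$
2\chi_{S_vK}\left(y+\tfrac{t+s}2\,v\right)\leq\chi_K(y+tv)+\chi_K(y-sv).
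$$
In particular, $S_v\Pi_\varphi^*K\subset\Pi_\varphi^*S_vK$ for $\varphi\in\mathcal{C}$.
\end{lemma}
\proof Write $K=\{z+\tau v:\,z\in\pi_vK,\ -g(z)\leq\tau\leq f(z)\}$ with $f,g$ concave. Since $\alpha\chi(\beta/\alpha)$ is a convex function of $(\alpha,\beta)\in(0,\infty)\times\R$, the expression
$$
F(f,t)=\int_{\pi_vK}\chi\left(\frac{t-y\cdot\nabla f(z)}{f(z)-z\cdot\nabla f(z)}\right)\bigl(f(z)-z\cdot\nabla f(z)\bigr)\,dz
$$
is convex in the pair $(f,t)$. Writing the integral against $S_K$ as an integral over $\partial K$, we get
$$
nV(K)\,\chi_K(y+tv)=F(f,t)+F(g,-t)+I,
$$
where $I$ comes from the part of $\partial K$ above the relative boundary of $\pi_vK$. On that part the normals lie in $v^\bot$, so $I$ does not depend on $t$, and it is the same for $K$ and $S_vK$. For $S_vK$, both $f$ and $g$ are replaced by $m=(f+g)/2$. It remains to add the inequalities
$$
2F\left(m,\tfrac{t+s}2\right)\leq F(f,t)+F(g,s),\qquad
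2F\left(m,-\tfrac{t+s}2\right)\leq F(g,-t)+F(f,-s).
$$
For the inclusion, take $\chi=\varphi$ and $y+tv,\,y-sv\in\Pi_\varphi^*K$.
\theend

We also use a weak form of the stability of the classical isoperimetric inequality. The argument is that of H. Groemer, R. Schneider \cite{GrS91}; see B. Fuglede \cite{Fug89} for the sharp exponent.

\begin{lemma}
\label{isop}
Let $K\subset RB^n$ be a convex body and $\eta\in(0,1)$. If $S(K)\leq(1+\eta)nV(K)$ and $V(K)\leq(1+\eta)\kappa_n$, then $S(K)=(1+O(\eta))nV(K)$, and there is an $x_0\in\R^n$ such that
$$
h_K(w)=1+x_0\cdot w+O\bigl(\eta^{\frac1{n+1}}\bigr)\qquad\mbox{for $w\in S^{n-1}$.}
$$
The implied constants depend only on $n$ and $R$.
\end{lemma}
\proof Consider the quermassintegrals $W_0=V(K)$, $W_1=S(K)/n$, \ldots, $W_n=\kappa_n$. By the Aleksandrov-Fenchel inequalities, the ratios $W_i/W_{i-1}$ are non-increasing in $i$. The first is at most $1+\eta$, and their product is at least $(1+\eta)^{-1}$. Thus each ratio, and hence each $W_i/\kappa_n$, is $1+O(\eta)$.

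Expand $h_K=\sum_kY_k$ in spherical harmonics. Then $Y_0=W_{n-1}/\kappa_n$, $Y_1(w)=x_0\cdot w$ with $x_0\in K$ the Steiner point, and
$$
\frac{W_{n-1}^2-W_nW_{n-2}}{\kappa_n^2}=\sum_{k\geq2}\left(\frac{k(k+n-2)}{n-1}-1\right)\int Y_k^2\,d\sigma\geq\sum_{k\geq 2}\int Y_k^2\,d\sigma.
$$
Therefore $G=h_K-1-Y_1$ satisfies $\int G^2\,d\sigma=O(\eta)$. As $G$ is $2R$-Lipschitz, $|G|$ exceeds half its maximum on a cap whose radius is proportional to that maximum. This gives $\max|G|^{n+1}=O(\eta)$.
\theend

\section{Sliding the chords of the polar projection body}
\label{secslide}

From now on, $\gamma_1,\gamma_2,\ldots$ are positive constants. They, and the constants implied in $O(\cdot)$, depend only on $n$ and $\varphi$.

We begin by normalizing $\varphi$ and $K$. Replacing $\varphi(t)$ by $\varphi(\lambda t)$ dilates all polar projection bodies by $1/\lambda$. So we may assume that $\Pi_\varphi^*B^n=B^n$, that is,
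\begin{equation}
\label{norm}
\int\varphi(\theta\cdot w)\,d\sigma(\theta)=1\qquad\mbox{for $w\in S^{n-1}$.}
\end{equation}
For $s>0$, let $\varphi^{[s]}$ agree with $\varphi$ on $[-s,s]$, and continue it affinely with the one-sided slopes taken from inside this interval. Then $\varphi^{[s]}\in\mathcal{C}$ is Lipschitz, and $\varphi-\varphi^{[s]}$ is convex and non-negative. Passing from $\varphi$ to $\varphi^{[1]}$ preserves (\ref{norm}) and can only enlarge $\Pi_\varphi^*K$. Hence we may assume that $\varphi$ is Lipschitz. By (\ref{linear}) and John's theorem, we may also assume that $K$ lies between concentric balls of radii $1$ and $n$. Then $K\subset2nB^n$ and $S(K)\leq nV(K)$.

Let $\mu$ be the image of $V_K$ under $w\mapsto\xi=w/h_K(w)$, so that $\chi_K(x)=\int\chi(x\cdot\xi)\,d\mu(\xi)$. We have
\begin{equation}
\label{mu}
\|\xi\|\geq\frac1{2n}\quad\mbox{on the support of $\mu$},\qquad
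\int\|\xi\|\,d\mu=\frac{S(K)}{nV(K)}\leq1.
\end{equation}
By Cauchy's projection formula, the positive and the negative part of $x\cdot\xi$ both have integral $\|x\|\mathcal{H}(\pi_xK)/(nV(K))\geq\gamma_1\|x\|$. Jensen's inequality, applied to each part, gives
\begin{equation}
\label{lower}
\chi_K(x)\geq\max\{\chi(\gamma_1\|x\|),\chi(-\gamma_1\|x\|)\}\qquad\mbox{for $\chi\in\mathcal{C}$.}
\end{equation}
By (\ref{mu}), $\varphi_K$ has Lipschitz constant $O(1)$. Together with (\ref{lower}), this shows that $L=\Pi_\varphi^*K$ satisfies
$$
rB^n\subset L\subset RB^n
$$
for some $r,R>0$ depending only on $n$ and $\varphi$.

Let $\eta_0>0$ be small enough in terms of $n$ and $\varphi$. Our standing hypothesis is that
\begin{equation}
\label{hyp}
V(L)\geq(1-\eta^7)V(K)\qquad\mbox{for some $\eta\in(0,\eta_0)$.}
\end{equation}
For every $v\in S^{n-1}$, Theorem~\ref{LYZ} gives $V(\Pi_\varphi^*S_vK)\leq V(K)$. Hence Lemma~\ref{Steiner} yields
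\begin{equation}
\label{gap}
V(\Pi_\varphi^*S_vK\setminus S_vL)\leq V(K)-V(L)=O(\eta^7).
\end{equation}

To avoid any smoothness assumption, we replace $\partial L$ by the thin shell
$$
A=\lambda_2L\setminus\lambda_1L,\qquad\lambda_1=1+\eta^2,\quad\lambda_2=1+\eta^2+\eta^3.
$$
Let $\nu$ be the probability measure on $A$ with density proportional to $\|x\|^{-n-1}$. This density is $O(\eta^{-3})$. In polar coordinates one sees that the radial projection of $\nu$ to $S^{n-1}$ has $\sigma$-density proportional to $1/\varrho_L$, and that
\begin{equation}
\label{bary}
\int x\,d\nu(x)=o,
\end{equation}
the integral being a multiple of $\int\theta\ln(\lambda_2/\lambda_1)\,d\sigma(\theta)$. The following is our version of (\ref{idea}).

\begin{prop}
\label{twopoint}
Under (\ref{hyp}), there is a Borel map $N:A\to\R^n$ with $\|N(x)\|=O(1)$ and $N(x)\cdot x\geq\gamma_2$ such that
$$
\iint\bigl|(N(a)+N(b))\cdot(a-b)\bigr|\,d\nu(a)\,d\nu(b)=O(\eta).
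$$
\end{prop}
\proof We slide only the part of $\varphi$ that bends near zero. Let $s_0=r/(8n)$, $\psi=\varphi^{[s_0]}$ and $\chi=\varphi-\psi$. Both $\psi$ and $\chi$ are convex. Let $\psi'$ be the right derivative of $\psi$. Its distributional derivative $\psi''$ is a measure of mass $O(1)$ supported in $[-s_0,s_0]$. Set
$$
N(x)=\int\psi'(x\cdot\xi)\,\xi\,d\mu(\xi).
$$
Then $\|N\|=O(1)$ by (\ref{mu}). Since $t\psi'(t)\geq\psi(t)$, (\ref{lower}) gives $N(x)\cdot x\geq\psi_K(x)\geq\gamma_2$ on $A$.

\medskip
\noindent{\bf Step 1 } The error of linearization.

If $|h|\leq\tau$, then $\psi(t+h)\leq\psi(t)+\psi'(t)h+\tau\,\psi''([t-\tau,t+\tau])$. Therefore
\begin{equation}
\label{Taylor}
\psi_K(x+u)\leq\psi_K(x)+N(x)\cdot u+D(x)\qquad\mbox{for $\|u\|\leq\eta$,}
\end{equation}
where
$$
D(x)=\eta\int\|\xi\|\;\psi''\bigl(\{t:\,|x\cdot\xi-t|\leq\eta\|\xi\|\}\bigr)\,d\mu(\xi).
$$
We claim that
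\begin{equation}
\label{D}
\int D\,d\nu=O(\eta^2).
\end{equation}
By Fubini's theorem and (\ref{mu}), it suffices to show that the slab $\{x:\,|x\cdot\xi-t|\leq\eta\|\xi\|\}$ has $\nu$-measure $O(\eta)$ whenever $|t|\leq s_0$ and $\|\xi\|\geq1/(2n)$. A hyperplane $H$ in this slab has distance at most $2ns_0+\eta\leq r/2$ from $o$, so it contains a point $z\in\frac12L$. The homothety with center $z$ and ratio $1-2\eta^3$ maps $H\cap\lambda_2L$ into $H\cap\lambda_1L$, because $(1-2\eta^3)\lambda_2+\eta^3\leq\lambda_1$. Thus $\mathcal{H}(H\cap A)=O(\eta^3)$. As the slab has width $2\eta$ and $\nu$ has density $O(\eta^{-3})$, (\ref{D}) follows.

\medskip
\noindent{\bf Step 2 } Three types of pairs.

For distinct $a,b\in A$, let
$$
v=\frac{a-b}{\|a-b\|},\qquad p=\pi_va+\frac{a-b}2.
$$
The integrand in the proposition is $O(\|a-b\|)$. We show that each of the following types of pairs contributes $O(\eta)$ to the integral.

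\medskip
\noindent{\bf Case 1 } $p\in S_vL$.

The line through $a$ and $b$ meets $L$ in a chord of length at least $\|a-b\|$. Since $a\notin L$, this chord has a point $z$ outside $[a,b]$. Exchanging $a$ and $b$ if necessary, we have $a=(1-t)b+tz$ with $t\in(0,1)$. Then
$$
\lambda_1<\|a\|_L\leq(1-t)\lambda_2+t\leq\lambda_2-t\eta^2.
$$
Hence $t<\eta$, and $\|a-b\|=t\|z-b\|=O(\eta)$.

\medskip
\noindent{\bf Case 2 } $p\in\Pi_\varphi^*S_vK\setminus S_vL$.

Write $b=y+tv$ and $a=b+lv$ with $y\in v^\bot$. Then $p=y+\frac l2v$ and $da\,db=l^{n-1}\,dl\,dy\,dt\,d\mathcal{H}(v)$, where $l$ and $|t|$ are $O(1)$. By (\ref{gap}), these pairs form a set of Lebesgue measure $O(\eta^7)$, and hence of $\nu\times\nu$-measure $O(\eta)$.

\medskip
\noindent{\bf Case 3 } $p\notin\Pi_\varphi^*S_vK$.

Translating both $a$ and $b$ by $\tau v$ does not change $p$. We apply Lemma~\ref{Steiner} to $\chi$ at $a,b$, and to $\psi$ at $a+\tau v,\,b+\tau v$, where $\tau=\pm\eta$. By (\ref{Taylor}),
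\begin{align*}
2<2\varphi_{S_vK}(p)&\leq\chi_K(a)+\chi_K(b)+\psi_K(a+\tau v)+\psi_K(b+\tau v)\\
&\leq\varphi_K(a)+\varphi_K(b)+\tau\,(N(a)+N(b))\cdot v+D(a)+D(b).
\end{align*}
On $A$ we have $\varphi_K\leq1+O(\eta^2)$. Choosing the sign of $\tau$, we obtain
$$
\bigl|(N(a)+N(b))\cdot v\bigr|\leq O(\eta)+\frac{D(a)+D(b)}{\eta},
$$
and the right-hand side has integral $O(\eta)$ by (\ref{D}).
\theend

\section{Proof of Theorem~\ref{stab}}
\label{secstab}

We keep the notation and normalization of Section~\ref{secslide}. First we show that $L$ is close to an ellipsoid.

\begin{prop}
\label{quadric}
Under (\ref{hyp}), there is an ellipsoid $E$ with $\gamma_3B^n\subset E\subset\gamma_4B^n$ such that $\int|\varrho_L-\varrho_E|\,d\sigma=O(\eta)$.
\end{prop}
\proof Let $M=\int b\otimes b\,d\nu(b)$. The radial projection of $\nu$ is comparable to $\sigma$ and $\|b\|\geq r$ on $A$, so $\|M^{-1}\|=O(1)$. Consider the polynomial
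$$
P(x)=\int\bigl(N(b)\cdot(x-b)\bigr)\,(1+x\cdot M^{-1}b)\,d\nu(b).
$$
It has degree at most two, its coefficients are $O(1)$, and $P(o)\leq-\gamma_2$. By (\ref{bary}),
$$
\int(a-b)(1+a\cdot M^{-1}b)\,d\nu(b)=a-MM^{-1}a=o.
$$
Thus for $a\in A$ we may add $N(a)$ to $N(b)$ without changing the integral:
$$
P(a)=\int\bigl((N(a)+N(b))\cdot(a-b)\bigr)\,(1+a\cdot M^{-1}b)\,d\nu(b).
$$
Proposition~\ref{twopoint} now gives $\int|P|\,d\nu=O(\eta)$.

Write $Q=P/|P(o)|=q+\ell-1$, where the quadratic form $q$ and the linear form $\ell$ have coefficients $O(1)$. Each point of $A$ is within $O(\eta^2)$ of its radial projection to $\partial L$, so
\begin{equation}
\label{Q}
\int|Q(\varrho_L(\theta)\theta)|\,d\sigma(\theta)=O(\eta).
\end{equation}
For $\alpha=\varrho_L(\theta)$ and $\beta=\varrho_L(-\theta)$, we have
$$
\beta\,Q(\alpha\theta)+\alpha\,Q(-\beta\theta)=(\alpha+\beta)\bigl(\alpha\beta\,q(\theta)-1\bigr).
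$$
By (\ref{Q}), $q$ is therefore within $O(\eta)$ in $L_1(\sigma)$ of the function $1/(\alpha\beta)\geq R^{-2}$. Since $q$ has Lipschitz constant $O(1)$ on $S^{n-1}$ and $\eta_0$ is small, $q\geq\frac12R^{-2}$ everywhere on $S^{n-1}$. It follows that $E=\{Q\leq0\}$ is an ellipsoid with $\gamma_3B^n\subset E\subset\gamma_4B^n$. Finally, the factorization
$$
Q(t\theta)=q(\theta)\,(t-\varrho_E(\theta))\,(t+\varrho_E(-\theta))
$$
shows that $|\varrho_L(\theta)-\varrho_E(\theta)|\leq(2R^2/r)\,|Q(\varrho_L(\theta)\theta)|$, and we use (\ref{Q}) once more.
\theend

\noindent{\it Proof of Theorem~\ref{stab}: } Assume (\ref{hyp}), and write $E=T(z+B^n)$, where $T\in{\rm GL}(n)$ satisfies $\|T\|,\|T^{-1}\|=O(1)$. Recall that $\varphi_K$ is Lipschitz and equals $1$ on $\partial L$. So Proposition~\ref{quadric} gives $\int|\varphi_K(\varrho_E(\theta)\theta)-1|\,d\sigma=O(\eta)$, and also $V(L)=(1+O(\eta))V(E)$. The map $\theta\mapsto T(z+\theta)/\|T(z+\theta)\|$ of $S^{n-1}$ is bi-Lipschitz with constants $O(1)$. Hence, by (\ref{linear}) and (\ref{hyp}), the body $K'=T^{-1}K\subset\gamma_5B^n$ satisfies
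\begin{equation}
\label{Kprime}
\int\varphi_{K'}(z+\theta)\,d\sigma(\theta)=1+O(\eta),\qquad V(K')\leq(1+O(\eta))\kappa_n.
\end{equation}

Let $\Delta(s,t)=\varphi(t)-\varphi(s)-\varphi'(s)(t-s)\geq0$, where $\varphi'$ is the right derivative. Substitute
\begin{equation}
\label{st}
s=\theta\cdot w,\qquad t=\frac{(z+\theta)\cdot w}{h_{K'}(w)},
\end{equation}
and let $J\geq 0$ be the integral of $\Delta(s,t)$ with respect to $d\sigma(\theta)\,dV_{K'}(w)$. The numbers $\int\varphi'(s)\,d\sigma$ and $m=\int s\varphi'(s)\,d\sigma$ do not depend on $w$, and $m\geq\int\varphi(s)\,d\sigma=1$ by (\ref{norm}). The terms containing $z$ drop out of $\iint\varphi'(s)(t-s)$, because $\int w\,dS_{K'}(w)=o$. We are left with
\begin{equation}
\label{identity}
\int\varphi_{K'}(z+\theta)\,d\sigma(\theta)=1+m\left(\frac{S(K')}{nV(K')}-1\right)+J.
\end{equation}
Comparing with (\ref{Kprime}), we get $S(K')\leq(1+O(\eta))nV(K')$. Lemma~\ref{isop} provides an $x_0$ with
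\begin{equation}
\label{ball}
h_{K'}(w)=1+x_0\cdot w+O(\omega)\quad\mbox{on $S^{n-1}$, \ where }\omega=\eta^{\frac1{n+1}}.
\end{equation}
Thus $\delta=\delta_{\rm BM}(K,B^n)=O(\omega)$, that is, $\delta^{7(n+1)}=O(\eta^7)$.

Now let $\varepsilon=1-V(L)/V(K)\geq0$. If $\varepsilon<\eta_0^7$, then (\ref{hyp}) holds for every $\eta\in(\varepsilon^{1/7},\eta_0)$, and so $\delta^{7(n+1)}=O(\varepsilon)$. If $\varepsilon\geq\eta_0^7$, then the same estimate follows from $\delta\leq\ln n$.
\theend

\section{Proof of Theorem~\ref{center}}

As $\delta_{\rm EL}\leq1$ is invariant under ${\rm GL}(n)$, it is enough to show that $\|x_0\|=O(\omega)$ in (\ref{ball}). Lemma~\ref{isop} also gave $S(K')=(1+O(\eta))nV(K')$, so (\ref{Kprime}) and (\ref{identity}) yield $J=O(\eta)$.

After the normalization of Section~\ref{secslide}, $\varphi''$ is still continuous and positive on $(0,1)$. Hence
$$
\Delta(s,t)\geq\gamma_6\min\{1,(t-s)^2\}\qquad\mbox{for $s\in[\frac14,\frac12]$ and $t\in\R$.}
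$$
Fix $w$ in (\ref{st}). Then $t-s$ is an affine function of $s$ with slope $\beta=h_{K'}(w)^{-1}-1$, so $|t-s|\geq|\beta|/16$ on at least half of $[\frac14,\frac12]$. On this interval, the distribution of $s$ under $\sigma$ has density at least $\gamma_7$. It follows that $\int\min\{1,\beta^2\}\,dV_{K'}=O(\eta)$. Since $h_{K'}\leq\gamma_5$, we deduce that
$$
\int(h_{K'}-1)_+^2\,dS_{K'}=O(\eta).
$$
By (\ref{ball}), $(x_0\cdot w)_+\leq(h_{K'}(w)-1)_++O(\omega)$. For $x_0\neq o$, Cauchy's projection formula and the Cauchy-Schwarz inequality give
$$
\|x_0\|\,\mathcal{H}(\pi_{x_0}K')=\int(x_0\cdot w)_+\,dS_{K'}(w)=O(\eta^{1/2}+\omega)=O(\omega).
$$
As $K'$ contains a ball of radius $\frac12$, we conclude that $\|x_0\|=O(\omega)$.
\theend

\begin{thebibliography}{99}

\bibitem{AmB14} G. Ambrus, K.J. B\"or\"oczky: Stability results for the volume of random simplices. Amer. J. Math., 136 (2014), 833--857.

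\bibitem{ArT20} M. Arnold, S. Tabachnikov: Remarks on Joachimsthal integral and Poritsky property. arXiv:2009.04988.

\bibitem{BoR80} E.D. Bolker, B. Roth: When is a bipartite graph a rigid framework? Pacific J. Math., 90 (1980), 27--44.

\bibitem{Bor10} K.J. B\"or\"oczky: Stability of the Blaschke-Santal\'o and the affine isoperimetric inequality. Adv. Math., 225 (2010), 1914--1928.

\bibitem{Bor13} K.J. B\"or\"oczky: Stronger versions of the Orlicz-Petty projection inequality. J. Differential Geom., 95 (2013), 215--247. arXiv:1105.3251.

\bibitem{Fug89} B. Fuglede: Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$. Trans. Amer. Math. Soc., 314 (1989), 619--638.

\bibitem{Gro96} H. Groemer: Geometric applications of Fourier series and spherical harmonics. Cambridge University Press, 1996.

\bibitem{GrS91} H. Groemer, R. Schneider: Stability estimates for some geometric inequalities. Bull. London Math. Soc., 23 (1991), 67--74.

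\bibitem{LYZ00} E. Lutwak, D. Yang, G. Zhang: $L_p$ affine isoperimetric inequalities. J. Differential Geom., 56 (2000), 111--132.

\bibitem{LYZ10} E. Lutwak, D. Yang, G. Zhang: Orlicz projection bodies. Adv. Math., 223 (2010), 220--242.

\bibitem{Mar26} F. Mar\'{\i}n Sola: Affine variational functionals, isoperimetric problems and stability. arXiv:2610.05403.

\bibitem{Pet71} C.M. Petty: Isoperimetric problems. In: Proc. Conf. on Convexity and Combinatorial Geometry, University of Oklahoma, 1971, 26--41.

\bibitem{Sch14} R. Schneider: Convex bodies: the Brunn-Minkowski theory. Second edition, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
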